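\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{tcolorbox}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\W}{\mathcal{W}}
\newtcolorbox{resultbox}{colback=gray!6,colframe=gray!40,boxrule=0.5pt}

\title{A Simple Rounding Algorithm for\\ Multi-Criteria Connectivity Augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In multi-criteria connectivity augmentation (MC-CAP), links must be added to a
graph to raise its edge connectivity by one, and a solution pays the largest of
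its $\ell$ linear costs. Taziki and Vakilian recently found a randomized
$O(\log\ell)$-approximation and showed that this ratio is nearly optimal. Their
proof encodes the minimum cuts in two auxiliary trees and then tracks an optimal
dual solution of a tree augmentation LP under random sampling.

We give a short proof that needs neither trees nor duality. The algorithm samples
links according to their LP values, doubles some of the values, sets the others to
zero, and repeats. Its analysis rests on a union bound over four events per link.
The same rounding recovers their $O(\log k\log\ell)$-approximation for the
multi-criteria $k$-edge-connected spanning subgraph problem (MC-$k$-ECSS).
\end{abstract}

\section{Introduction}

A network is often paid for by several parties, or built before its prices are
known. Each party or scenario then supplies its own nonnegative cost function
$c_i$, and the designer needs one solution that is acceptable under all of them.
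For a family $\mathcal F$ of feasible solutions, this leads to the problem
\[
  \min_{F\in\mathcal F}\ \max_{i\in[\ell]}\ c_i(F).
\]
Optimizing the sum $c_1+\dots+c_\ell$ instead can lose a factor of $\ell$. Taziki
and Vakilian~\cite{TV26} showed that for connectivity augmentation a loss of
$O(\log\ell)$ suffices. They sample links from an LP solution and prove that the
sample is cheap to complete. Nearly all of their work goes into the completion,
which passes through a different optimization problem, uplink tree augmentation.
It is natural to ask:
\begin{quote}
\emph{Can the sample be completed by a direct rule on the original links?}
\end{quote}
We give such a rule, together with an elementary analysis.

\subsection{Our Results}

An instance of MC-CAP consists of a graph $G$, a set $L$ of links, and cost
functions $c_1,\dots,c_\ell\colon L\to\mathbb R_{\ge0}$. A solution is a set of
links that crosses every minimum cut of $G$. Our main contribution is a new proof
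of the main theorem of~\cite{TV26}.

\begin{resultbox}
\textbf{Result 1 (Connectivity augmentation; Theorem~\ref{thm:cap}).}
A randomized polynomial-time algorithm for MC-CAP always returns a feasible
solution, and its expected cost is $O(\log\ell)\cdot\opt$.
\end{resultbox}

For connected $G$ our ratio is $25\log\ell+70$, compared with
$82\lceil\log\ell+1\rceil$ in~\cite{TV26}. The proof uses two outside facts,
both also used there: linear programs can be solved in polynomial time, and
minimum cuts have a cactus representation. No single-criterion augmentation
algorithm or integrality theorem is needed. The other algorithmic result
of~\cite{TV26} follows from the same lemmas.

\begin{resultbox}
\textbf{Result 2 ($k$-edge connectivity; Theorem~\ref{thm:ecss}).}
For all $k\ge2$, a randomized polynomial-time algorithm for MC-$k$-ECSS returns a
feasible solution of expected cost $O(\log k\log\ell)\cdot\opt$.
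\end{resultbox}

\subsection{Related Work}

\paragraph{Multi-criteria network design.}
Laddha, Singh, and Vempala~\cite{LSV22} gave an $\ell$-approximation for
survivable network design, and Chekuri, Vondr\'ak, and Zenklusen~\cite{CVZ10}
handled spanning trees by dependent rounding. The closest work to ours
is~\cite{TV26}. Besides the two algorithms, it contains a short reduction from
representatives selection~\cite{KKZ15} that rules out a ratio of
$O(\log^{1-\varepsilon}\ell)$ unless $\mathsf{NP}$ has quasi-polynomial-time
algorithms. We do not revisit that lower bound.

We keep the outer frame of~\cite{TV26}: guessing the largest link cost, sampling
at rate $\Theta(\log\ell)$, bounding the sample by an exponential moment, and
charging the completion to the sum of the criteria. Like them, and like
Cecchetto, Traub, and Zenklusen~\cite{CTZ21} before them, we distinguish links
that enter a cut from the left and from the right. The nested sets in
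Claim~\ref{clm:rare} are also related to their blocks, which are runs of links in
the order of one endpoint, among the links that come early in the order of the
other. What is new here is the completion rule and its analysis
(Section~\ref{sec:rounding}), which replace their reduction to trees and their
study of the dual LP.

\paragraph{Sampling for geometric covering.}
Repairing a random sample at exponentially small expected cost is a classical
theme in computational geometry~\cite{CF90,CV07}, and so is doubling weights on
sets that were missed~\cite{BG95}. Our rule is inspired by the quasi-uniform
sampling of Varadarajan~\cite{Var10} and of Chan, Grant, K\"onemann, and
Sharpe~\cite{CGKS12}. That method orders the elements and makes each one
responsible only for sets in which many elements precede it. Hathcock,
Subramanian, Umboh, and Zlatin~\cite{HSUZ26} view a minimum cut as a union of two
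three-sided rectangles and apply quasi-uniform sampling to online augmentation
with a single cost function. We use no theorem from these papers.

\section{Our Techniques}

\paragraph{Completing a sample by sampling again (Section~\ref{sec:rounding}).}
The vertices can be placed on a line so that every minimum cut is an interval.
Given an LP solution $x$, we sample each link $a$ with probability
$\min\{1,\gamma x_a\}$, where $\gamma=\Theta(\log\ell)$. We then look for a much
smaller \emph{fractional} cover of the intervals that were missed, so that we can
repeat the process.

Keeping every link that crosses a missed interval does not work. A link may cross
so many intervals that one of them is almost surely missed. Instead, each missed
interval gives up the links that reach farthest from it, less than $1/4$ of mass
on each side, and keeps the rest. Doubling the values of the kept links restores
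a fractional cover.

A link $a$ is now kept only if the sample missed a mass of $1/4$ among links that
reach at least as far as $a$. This forces the sample to miss one of four
\emph{fixed} sets of mass at least $1/8$, however many intervals $a$ crosses. So
$a$ is kept with probability at most $4e^{-\gamma/8}$, and its expected value
shrinks by a factor of $2\ell$ in each round.

\paragraph{Bounding the cost (Sections~\ref{sec:cap} and~\ref{sec:ecss}).}
The first sample consists of independent choices, so its cost is concentrated
under each criterion. All later samples together are $\ell$ times sparser, so we
can afford to add up their costs over all criteria. For MC-$k$-ECSS, the union of
the first samples of all augmentation phases is again an independent sample, and
the same cost bound applies to it.

\section{Preliminaries}

\paragraph{Notation.}
Graphs may have parallel edges and have $n\ge2$ vertices. We write
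$[p,q]=\{p,\dots,q\}$ and $[n]=[1,n]$. Logarithms are natural unless a base is
shown, and asymptotic bounds are stated for $\ell\ge2$. For a nonnegative vector
$x$, the \emph{mass} of a set $A$ is $x(A)=\sum_{a\in A}x_a$. We put
$c_i(x)=\sum_a c_i(a)x_a$ and $\cost(x)=\max_i c_i(x)$, and identify sets with
their indicator vectors. The vector $x$ is \emph{$\Lambda$-bounded} if
$\cost(x)\le\Lambda$ and $c_i(a)\le\Lambda$ for all $i$ and all $a$ with $x_a>0$.

Let $\delta(S)$ be the set of links with exactly one endpoint in $S$. A set of
links \emph{covers} $S$ if it meets $\delta(S)$. A vector $x\ge0$ is a
\emph{fractional cover} of a family $\W$ if $x(\delta(S))\ge1$ for all $S\in\W$.

\paragraph{Sampling.}
Throughout, $\gamma=\lceil 8\log(16\ell)\rceil$. A \emph{sample from $y$} is a
random set $R$ that contains each $a$ independently with probability
$\min\{1,\gamma y_a\}$. Since $1-\min\{1,z\}\le e^{-z}$, every fixed set $A$
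satisfies
\begin{equation}\label{eq:miss}
  \Prb[R\cap A=\emptyset]\le e^{-\gamma\,y(A)}.
\end{equation}

\paragraph{Minimum cuts and spanning trees.}
The following form of the theorem of Dinitz, Karzanov, and Lomonosov is standard.
Appendix~\ref{app:line} recalls how it follows from the cactus representation.

\begin{theorem}[\cite{DKL76}]\label{thm:line}
The vertices of a connected graph can be numbered $1,\dots,n$ in polynomial time
so that every minimum cut has a side that is an interval $[p,q]$.
\end{theorem}

As in~\cite{TV26}, the step from connectivity zero to connectivity one is left to
a known algorithm.

\begin{theorem}[\cite{CVZ10}]\label{thm:tree}
Given a connected graph with $\ell$ nonnegative cost functions, a randomized
polynomial-time algorithm finds a spanning tree $T$ such that $\E[\cost(T)]$ is
at most $O(\log\ell)$ times the minimum of $\cost(\cdot)$ over all spanning trees.
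\end{theorem}

\section{Rounding a Fractional Cover of Intervals}\label{sec:rounding}

In this section the vertex set is $[n]$, and costs play no role.

\begin{theorem}\label{thm:rounding}
Let $x$ be a rational fractional cover of a family $\W$ of intervals. There is a
polynomial-time algorithm that draws a sample $R$ from $x$ and then computes a
random set $Q$ of links such that $R\cup Q$ always covers every interval in $\W$,
and
\[
  \Prb[a\in Q]\le \gamma x_a/\ell\qquad\text{for every link }a.
\]
\end{theorem}

The algorithm relies on one definition, illustrated in Figure~\ref{fig:backed}.

\begin{definition}
Let $I$ be an interval. The \emph{outer endpoint} of a link $a\in\delta(I)$ is its
endpoint outside $I$. Let $D(a,I)$ be the set of links in $\delta(I)$ whose outer
endpoint is on the same side of $I$ as that of $a$, and at least as far from $I$.
For a vector $y\ge0$, a link $a$ is \emph{$y$-backed at $I$} if $a\in\delta(I)$
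and $y(D(a,I))\ge1/4$.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.95cm,y=0.8cm,font=\small]
  \fill[gray!18,rounded corners] (4.6,-0.25) rectangle (8.4,0.25);
  \draw (1,0)--(10,0);
  \draw[very thick] (3,0) .. controls (3.5,0.9) and (5.5,0.9) .. (6,0);
  \node at (5.45,0.78) {$a$};
  \draw[thick,blue] (2,0) .. controls (2.4,1.5) and (4.6,1.5) .. (5,0);
  \draw[thick,blue] (1,0) .. controls (1.8,2.3) and (7.2,2.3) .. (8,0);
  \draw[dashed,gray] (4,0) .. controls (4.4,-1.4) and (6.6,-1.4) .. (7,0);
  \draw[dashed,gray] (7,0) .. controls (7.4,-1.4) and (9.6,-1.4) .. (10,0);
  \foreach \i in {1,...,10} {\fill (\i,0) circle (2pt);}
  \node at (3,-0.5) {$u$};
  \node at (5,-0.5) {$p$};
  \node at (6,-0.5) {$v$};
  \node at (8,-0.5) {$q$};
\end{tikzpicture}
\caption{The link $a=uv$ crosses the shaded interval $I=[p,q]$. The three solid
links, including $a$, form $D(a,I)$. The dashed links cross $I$ but are not in
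$D(a,I)$.}
\label{fig:backed}
\end{figure}

\paragraph{Description of the algorithm.}
Start with $y^{(0)}=x$ and $\W_0=\W$. In round $t=0,1,2,\dots$, do the following.
\begin{enumerate}
\item Draw a sample $R_t$ from $y^{(t)}$.
\item Let $\W_{t+1}$ consist of the intervals in $\W_t$ that $R_t$ does not cover.
\item Set $y^{(t+1)}_a=2y^{(t)}_a$ if $a$ is $y^{(t)}$-backed at some
      $I\in\W_{t+1}$, and $y^{(t+1)}_a=0$ otherwise.
\end{enumerate}
Stop after the first round with $\W_{t+1}=\emptyset$, and return $R=R_0$ and
$Q=\bigcup_{t\ge1}R_t$. In the analysis, $y^{(t)}=0$ and $R_t=\emptyset$ for rounds
that are not executed.

\paragraph{Properties of backed links.}
Backed links carry enough mass to cover an interval, yet any given link is rarely
backed at an interval that the sample misses.

\begin{claim}\label{clm:mass}
If $y(\delta(I))\ge1$, then the links that are $y$-backed at $I$ have mass at
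least $1/2$.
\end{claim}

\begin{proof}
Consider the links in $\delta(I)$ that are not backed at $I$ and have their outer
endpoint to the left of $I$. If there are any, let $a$ be one whose outer endpoint
is closest to $I$. All of them lie in $D(a,I)$, which has mass less than $1/4$
because $a$ is not backed. The same bound holds to the right of $I$.
\end{proof}

\begin{claim}\label{clm:rare}
Let $R$ be a sample from $y$, and fix a link $a$. The probability that $a$ is
$y$-backed at some interval not covered by $R$ is at most $4e^{-\gamma/8}$.
\end{claim}

\begin{proof}
Write $a=uv$ with $u<v$. For $J\subseteq[u+1,n]$, let $N(J)$ be the set of links
with one endpoint in $[1,u]$ and the other in $J$. Each of the two families
\[
  \bigl\{N([p,v]) : u<p\le v\bigr\}
  \qquad\text{and}\qquad
  \bigl\{N([v,q]) : v\le q\le n\bigr\}
\]
is a chain under inclusion, and neither depends on $R$.

Suppose that $a$ is backed at an uncovered interval $I=[p,q]$ and that its outer
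endpoint is $u$. Then $u<p\le v\le q$, and
\[
  D(a,I)=N([p,v])\cup N([v,q]).
\]
The left side is disjoint from $R$ and has mass at least $1/4$. Hence, in one of
the two chains, $R$ misses a member of mass at least $1/8$. It then also misses
the \emph{smallest} member of that chain with mass at least $1/8$. This set is
determined by $a$ and $y$, so by~\eqref{eq:miss} it is missed with probability at
most $e^{-\gamma/8}$.

Reflecting the line gives two more chains for the case in which the outer endpoint
is $v$. A union bound over the four chains proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
By Claim~\ref{clm:mass} and induction, $y^{(t)}$ is a fractional cover of $\W_t$
for every $t$. Also, $y^{(t)}_a\in\{0,2^tx_a\}$. Let $\mu$ be the smallest positive
entry of $x$. Once $2^t\mu\ge1$, round $t$ samples the entire support of $y^{(t)}$
and therefore covers all of $\W_t$. Thus the algorithm always finds a cover, and
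the number of rounds is polynomial in the encoding length of $x$. Each round takes
polynomial time, as there are at most $n^2$ intervals.

Condition on the rounds before round $t$. Claim~\ref{clm:rare} and the choice of
$\gamma$ give
\[
  \E\bigl[y^{(t+1)}_a\mid R_0,\dots,R_{t-1}\bigr]
  \le 2y^{(t)}_a\cdot4e^{-\gamma/8}\le\frac{y^{(t)}_a}{2\ell}.
\]
Hence $\E[y^{(t)}_a]\le x_a/(2\ell)^t$, and
\[
  \Prb[a\in Q]\le\sum_{t\ge1}\gamma\,\E\bigl[y^{(t)}_a\bigr]
  \le\frac{\gamma x_a}{2\ell-1}\le\frac{\gamma x_a}{\ell}.\qedhere
\]
\end{proof}

\section{An $O(\log\ell)$-Approximation for MC-CAP}\label{sec:cap}

\begin{theorem}\label{thm:cap}
MC-CAP has a randomized polynomial-time algorithm that always returns a feasible
solution and has expected cost $O(\log\ell)\cdot\opt$. If $G$ is connected, the
expected cost is at most $(25\log\ell+70)\,\opt$.
\end{theorem}

We first turn sampling probabilities into a cost bound, by the standard
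calculation that is also used in~\cite{TV26}.

\begin{lemma}\label{lem:cost}
Let $x$ be $\Lambda$-bounded and let $\beta>0$. Suppose that $R$ contains each
element $a$ independently with probability $\pi_a\le\beta x_a$, and that $Q$ is a
random set, possibly dependent on $R$, with $\Prb[a\in Q]\le\beta x_a/\ell$ for
all $a$. Then
\[
  \E[\cost(R\cup Q)]\le(\log\ell+3\beta)\,\Lambda.
\]
\end{lemma}

\begin{proof}
If $\Lambda=0$, only elements of cost zero are chosen. Otherwise, rescale the
costs so that $\Lambda=1$. Since $e^z-1\le2z$ on $[0,1]$, for each $i$ we have
\[
  \E\bigl[e^{c_i(R)}\bigr]=\prod_a\Bigl(1+\pi_a\bigl(e^{c_i(a)}-1\bigr)\Bigr)
  \le e^{2\beta c_i(x)}\le e^{2\beta}.
\]
By Jensen's inequality,
$\E[\cost(R)]\le\log\sum_i\E[e^{c_i(R)}]\le\log\ell+2\beta$. Finally,
$\E[\cost(Q)]\le\sum_i\E[c_i(Q)]\le\sum_i\beta c_i(x)/\ell\le\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
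If $G$ is disconnected, contract its components and apply Theorem~\ref{thm:tree}
to the links. Otherwise, number the vertices as in Theorem~\ref{thm:line}, and
find the family $\W$ of intervals that are minimum cuts by testing each interval.
The feasible solutions are exactly the sets of links that cover $\W$.

\paragraph{Choosing the fractional solution.}
For each value $B$ among the numbers $c_i(a)$, solve the linear program
\[
  \min\bigl\{\cost(x) : x\text{ is a fractional cover of }\W,\ \
  x_a=0\text{ whenever }\max\nolimits_i c_i(a)>B\bigr\}.
\]
Among the feasible programs, keep the solution $x$ for which
$\Lambda=\max\{B,\cost(x)\}$ is smallest. This $x$ is $\Lambda$-bounded. If $B$ is
the largest value $c_i(a)$ over the links $a$ of an optimal solution, then
$B\le\opt$ and that solution is feasible for the program. Hence $\Lambda\le\opt$.

\paragraph{Rounding.}
Apply Theorem~\ref{thm:rounding} to $x$ and return the feasible set $R\cup Q$.
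Lemma~\ref{lem:cost} with $\beta=\gamma$ gives
\[
  \E[\cost(R\cup Q)]\le(\log\ell+3\gamma)\,\Lambda\le(25\log\ell+70)\,\opt.\qedhere
\]
\end{proof}

\section{An $O(\log k\log\ell)$-Approximation for MC-$k$-ECSS}\label{sec:ecss}

In MC-$k$-ECSS, the input is a $k$-edge-connected graph $G=(V,E)$ with $\ell$
nonnegative cost functions on $E$. The task is to minimize $\cost(H)$ over the
sets $H\subseteq E$ for which $(V,H)$ is $k$-edge-connected. Following~\cite{TV26},
we raise the connectivity in phases and account for all phases together. The
harmonic sum that arises goes back to~\cite{GGP94}.

\begin{theorem}\label{thm:ecss}
For every $k\ge2$, MC-$k$-ECSS has a randomized polynomial-time algorithm that
always returns a feasible solution and has expected cost
$O(\log k\log\ell)\cdot\opt$.
\end{theorem}

\begin{proof}
Consider the relaxation with $x\in[0,1]^E$ and $x(\delta_G(S))\ge k$ for all
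$\emptyset\ne S\subsetneq V$, where $\delta_G(S)$ is the set of edges leaving $S$.
It can be solved in polynomial time, with a minimum cut computation as the
separation oracle. Trying all thresholds $B$ as in Section~\ref{sec:cap} gives a
$\Lambda$-bounded solution $x$ with $\Lambda\le\opt$. Let $H_1$ be the spanning
tree from Theorem~\ref{thm:tree}. Every feasible solution contains a spanning
tree, so $\E[\cost(H_1)]=O(\log\ell)\cdot\opt$.

Phase $j=1,\dots,k-1$ starts with a $j$-edge-connected $H_j$ and draws a fresh
sample $S_j\subseteq E$ from $x/(k-j)$. If $H_j$ is already
$(j+1)$-edge-connected, put $H_{j+1}=H_j$ and $Q_j=\emptyset$. Otherwise, each
minimum cut of $H_j$ contains $j$ edges of $H_j$, and these have $x$-mass at most
$j$. So the restriction of $x/(k-j)$ to $E\setminus H_j$ is a fractional cover of
these cuts. By Theorem~\ref{thm:line} we may round it with
Theorem~\ref{thm:rounding}, using $S_j\setminus H_j$ as the first sample. This
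gives a set $Q_j$ such that $H_{j+1}=H_j\cup S_j\cup Q_j$ is
$(j+1)$-edge-connected. In both cases, conditioned on the earlier phases,
\[
  \Prb[e\in Q_j]\le\frac{\gamma x_e}{(k-j)\,\ell}.
\]

Let $\beta=\gamma\sum_{j=1}^{k-1}1/(k-j)\le\gamma(1+\log k)$. The distribution of
$S_j$ does not depend on the earlier phases. Hence $R=\bigcup_jS_j$ contains each
edge $e$ independently, with probability at most $\beta x_e$. The set
$Q=\bigcup_jQ_j$ contains $e$ with probability at most $\beta x_e/\ell$. Since
$H_k\subseteq H_1\cup R\cup Q$, one application of Lemma~\ref{lem:cost} yields
\[
  \E[\cost(H_k)]\le\E[\cost(H_1)]+(\log\ell+3\beta)\,\opt
  =O(\log k\log\ell)\cdot\opt.
\]
There are fewer than $k\le|E|$ phases, so the running time is polynomial.
\end{proof}

\section*{AI Disclosure}
The argument and the text of this paper were produced by an AI system.

\begin{thebibliography}{CGKS12}
\small

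\bibitem[BG95]{BG95}
H.~Br\"onnimann and M.~T. Goodrich.
Almost optimal set covers in finite VC-dimension.
\emph{Discrete \& Computational Geometry}, 14, 1995.

\bibitem[CF90]{CF90}
B.~Chazelle and J.~Friedman.
A deterministic view of random sampling and its use in geometry.
\emph{Combinatorica}, 10, 1990.

\bibitem[CGKS12]{CGKS12}
T.~M. Chan, E.~Grant, J.~K\"onemann, and M.~Sharpe.
Weighted capacitated, priority, and geometric set cover via improved
quasi-uniform sampling. In \emph{SODA}, 2012.

\bibitem[CTZ21]{CTZ21}
F.~Cecchetto, V.~Traub, and R.~Zenklusen.
Bridging the gap between tree and connectivity augmentation: unified and stronger
approaches. In \emph{STOC}, 2021.

\bibitem[CV07]{CV07}
K.~L. Clarkson and K.~Varadarajan.
Improved approximation algorithms for geometric set cover.
\emph{Discrete \& Computational Geometry}, 37, 2007.

\bibitem[CVZ10]{CVZ10}
C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen.
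Dependent randomized rounding via exchange properties of combinatorial
structures. In \emph{FOCS}, 2010.

\bibitem[DKL76]{DKL76}
E.~A. Dinitz, A.~V. Karzanov, and M.~V. Lomonosov.
On the structure of the system of minimum edge cuts of a graph.
In \emph{Studies in Discrete Optimization}. Nauka, 1976.

\bibitem[GGP$^+$94]{GGP94}
M.~X. Goemans, A.~V. Goldberg, S.~Plotkin, D.~B. Shmoys, \'E.~Tardos, and
D.~P. Williamson.
Improved approximation algorithms for network design problems.
In \emph{SODA}, 1994.

\bibitem[HSUZ26]{HSUZ26}
D.~Hathcock, A.~Subramanian, S.~W. Umboh, and M.~Zlatin.
Weighted and unweighted online connectivity augmentation via geometric hitting
set. arXiv:2611.08570, 2026.

\bibitem[KKZ15]{KKZ15}
A.~Kasperski, A.~Kurpisz, and P.~Zieli\'nski.
Approximability of the robust representatives selection problem.
\emph{Operations Research Letters}, 43, 2015.

\bibitem[LSV22]{LSV22}
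A.~Laddha, M.~Singh, and S.~S. Vempala.
Socially fair network design via iterative rounding.
\emph{Operations Research Letters}, 50, 2022.

\bibitem[TV26]{TV26}
M.~Taziki and A.~Vakilian.
Approximation algorithms for multi-criteria network design problems.
arXiv:2611.04742, 2026.

\bibitem[Var10]{Var10}
K.~Varadarajan.
Weighted geometric set cover via quasi-uniform sampling.
In \emph{STOC}, 2010.

\end{thebibliography}

\appendix
\section{Minimum Cuts as Intervals}\label{app:line}

A \emph{cactus} is a connected multigraph in which every edge lies on exactly one
cycle, where cycles of length two are allowed. The cactus representation
theorem~\cite{DKL76} provides, in polynomial time for any connected graph $G$, a
cactus $K$ and a map $\varphi\colon V(G)\to V(K)$ with the following property:
every minimum cut of $G$ is the preimage under $\varphi$ of a cut of $K$ with
exactly two edges.

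\begin{proof}[Proof of Theorem~\ref{thm:line}]
All degrees in $K$ are even, so $K$ has an Euler tour. Sort the vertices $v$ of
$G$ by the time at which the tour first visits $\varphi(v)$, breaking ties
arbitrarily. The tour crosses a two-edge cut exactly twice. It therefore visits
the side that does not contain its starting node in one uninterrupted stretch,
and the preimage of that side is an interval of the sorted order.
\end{proof}

\end{document}
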